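\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Proof}{\noindent{\bf Proof}. }
\newcommand{\Qed}{\hfill$\square$\medskip}

\begin{document}

\title{Stability of Wave Trains and Interrupted Coarsening\\ in the Nonreciprocal Cahn--Hilliard System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Cahn--Hilliard equation coupled nonreciprocally to a slowly diffusing conserved field is considered. Wave trains with sharp transition layers are constructed for every sufficiently large wavelength. When the coupling is at least three times the diffusivity, or slightly exceeds it, they are shown to be spectrally stable on the line and asymptotically stable on every circle that contains a whole number of wavelengths. In these regimes, coarsening is therefore interrupted without selection of a wavelength, a phenomenon found numerically by Brauns and Marchetti.
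\end{abstract}

\noindent Key words: nonreciprocal Cahn--Hilliard system, wave train, transition layer, stability, singular perturbation

\section{Introduction}

Mixtures in which one species is attracted by a second, while the second avoids the first, can separate into domains that travel. We study the minimal model of this phenomenon,
\begin{equation}\label{nrch}
\left\{
\begin{array}{l}
\phi_t=(-\phi+\phi^3-\phi_{xx}-\alpha\psi)_{xx},\\[0.5ex]
\psi_t=(\alpha\phi+D\psi)_{xx},
\end{array}\right.
\end{equation}
where $\alpha$ and $D$ are positive constants. On a circle, both $\int\phi\,dx$ and $\int\psi\,dx$ are conserved, and we take them to be zero. Systems of this type were introduced in \cite{SAG,YBM}. They arise as amplitude equations for oscillatory instabilities with two conservation laws \cite{FT}, and as reductions of mass-conserving reaction-diffusion systems and active gels \cite{BM}.

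For the classical Cahn--Hilliard equation, steady states with many domains are unstable \cite{CGS}, and patterns coarsen. Nonreciprocal coupling was found numerically to suppress this process \cite{SAG,FWT}. For \eqref{nrch}, Brauns and Marchetti \cite{BM} observed that the domains begin to travel when $\alpha>D$, and that coarsening then stops although no wavelength is preferred. The final wavelength depends on the initial data, and ranges from the width of an interface to the size of the system. In mathematical terms, one equation should have stable wave trains of all large wavelengths, and their stability should not depend on the number of domains.

To our knowledge, this has not been proved for any $\alpha$ and $D$. The closest work is that of Gomez, Mori and Strikwerda \cite{GMS}. By formal matched asymptotics, they derived a modified Mullins--Sekerka problem from \eqref{nrch}, and computed speeds and stability thresholds for its wave trains. Zhou and Frey \cite{ZF} obtained the speed by another formal argument. Rigorous results for related systems concern small oscillations near a homogeneous state on a fixed circle \cite{GN,Se}. A variant with a rotationally symmetric potential has explicit sinusoidal waves \cite{SG}, but \eqref{nrch} has no such symmetry.

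There are two standard approaches to the spectrum of a layered solution. The SLEP method \cite{NF} projects the eigenvalue problem onto the translation modes of the layers. The Evans function method \cite{AGJ} describes the eigenvalues as zeros of an analytic function; see \cite{Ga} for periodic waves and \cite{IK} for a layer under one conservation law. We use the projection of the first approach to construct an analytic function as in the second. The main difficulty is uniformity in the number of domains. As this number grows, eigenvalues accumulate at the origin along three curves, one from translation and two from the conservation laws.

We put
\begin{equation}\label{rho}
\rho:=\alpha^2/D^2,\qquad\text{and define $\xi>0$ by}\quad \xi\coth\xi=\rho\quad\text{when }\rho>1 .
\end{equation}
A wave train is called \emph{stable} on a circle if its orbit under translations is Lyapunov stable in the mean-zero subspace of $H^2\times H^1$, and each nearby solution in that subspace converges exponentially to a translate of the wave. Our main result is the following.

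\begin{theo}\label{main}
There is $\rho_0>1$ with the following property. For each $\rho>1$ there is $D_0>0$ such that, for $0<D<D_0$, $\alpha=\sqrt\rho\,D$ and {\bf every} $L\ge9\log(1/D)$, the system \eqref{nrch} has a solution $(\Phi,\Psi)(x-\hat ct)$ which changes sign under the shift by $L/2$ and satisfies
\[
\Phi(x)=\tanh(x/\sqrt2)+O(D)\quad(|x|\le L/4),\qquad \hat c=\frac{4D}{L}\,(\xi+o(1))
\]
as $D\to0$, uniformly in $L$. Moreover:
\begin{itemize}
\item[(i)] The wave is stable on $\R/L\Z$.
\item[(ii)] If $\rho\ge9$ or $1<\rho<\rho_0$, the wave is stable on $\R/NL\Z$ for {\bf every} $N\ge1$, and its spectrum in $L^2(\R)^2$ lies in $\{\re\lambda<0\}\cup\{0\}$.
\end{itemize}
\end{theo}

Thus, under the hypothesis of (ii), a circle of length $L_{\rm tot}$ carries a stable wave with $N$ periods for each $N\le L_{\rm tot}/(9\log(1/D))$. Each of these waves attracts an open set of mean-zero initial data. The constant $D_0$ is locally uniform in $\rho$, so this happens on an open set of parameters $(\alpha,D)$.

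\begin{remark}\rm
The threshold $\rho=1$ is sharp. Let $(\Phi,\Psi)$ be any periodic wave with speed $\hat c$, and let $\mu=-\Phi+\Phi^3-\Phi''-\alpha\Psi$. Then $\int\Phi'(\mu+\alpha\Psi)\,dx=0$ over a period. If $\hat c\ne0$, inserting the Fourier coefficients of $\mu$ and $\Psi$ given by \eqref{nrch} yields
\[
\sum_{k\ne0}|\hat\Phi_k|^2\Bigl(1-\frac{\alpha^2k^2}{\hat c^2+D^2k^2}\Bigr)=0 .
\]
Hence no nonconstant periodic wave travels when $\alpha\le D$.
\end{remark}

\begin{remark}\rm
We do not prove (ii) for $\rho_0\le\rho<9$. In that range we exclude long-wave instabilities (Theorem \ref{spec}), and the only missing step is the inequality in Lemma \ref{key}(iii) for an explicit function. We do not treat nonzero means, or $D$ of order one. No novelty is claimed for the limiting speed law, which was derived formally in \cite{GMS,ZF}.
\end{remark}

Theorem \ref{main} follows from Theorems \ref{exist} and \ref{spec}. The waves are constructed in Section \ref{S2}. In Section \ref{S3} we reduce their spectrum to the zeros of an explicit function $E(\lambda,\theta)$, and we also show that very long waves are unstable in two dimensions. The zeros of $E$ are located in the appendix.

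\section{Existence of wave trains}\label{S2}

Fix $\rho>1$, and put $\beta=(1-\rho D)^{1/2}$ and
\[
\delta=\frac D{\beta^2},\qquad \ep=\frac2{\beta L},\qquad u=\frac\phi\beta,\qquad v=\rho u+\frac{\alpha\psi}{\beta D}.
\]
Taking $2x/L$ and $4Dt/L^2$ as the new $x$ and $t$, we rewrite \eqref{nrch} as
\begin{equation}\label{sys}
u_t=\mu_{xx},\qquad (v-\rho u)_t=v_{xx},\qquad \delta(\mu+v)=g(u)-\ep^2u_{xx},
\end{equation}
where $g(u)=u^3-u$. For small $D$, the condition $L\ge9\log(1/D)$ implies
\begin{equation}\label{H}
e^{-1/(4\ep)}\le\delta ,
\end{equation}
which we assume from now on. In particular, $\ep\to0$ as $\delta\to0$. The symbols $O(\cdot)$ and $o(1)$ refer to $\delta\to0$, and $C,\kappa$ denote positive constants. All of these are uniform in $\ep$ satisfying \eqref{H} and locally uniform in $\rho$. We write $I=[-1/2,1/2]$, and $\ip\cdot\cdot$, $\|\cdot\|$ for the inner product and norm of $L^2(I)$.

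\subsection{Construction of the profile}

Let $X$ be the space of continuous real functions with $u(x+1)=-u(x)$. For $u\in X$ and $c\in[\xi,3\xi]$, define $\mu,v\in X$ by
\begin{equation}\label{muv}
\mu'=-cu,\qquad v'+cv=\rho cu,
\end{equation}
and put $M_cu=\mu+v$. The operator $M_c:X\to X\cap C^1$ is bounded and continuous in $c$. We obtain a wave of \eqref{sys} with speed $c$ by solving
\begin{equation}\label{prof}
\ep^2u''-g(u)+\delta M_cu=0 .
\end{equation}

Let $Q(y)=\tanh(y/\sqrt2)$, so that $Q''=g(Q)$. Choose an even smooth function $0\le\chi\le1$ with $\chi=1$ for $|x|\le1/4$ and $\chi=0$ for $|x|\ge3/8$. Define $U,Y\in X$ by
\[
U=\chi\,Q(x/\ep)+(1-\chi)\sgn x,\qquad Y=\chi\,Q'(x/\ep)\qquad(x\in I).
\]
By \eqref{H}, $\ep^2U''-g(U)=O(\delta)$.

\begin{lemma}\label{lin}
For small $\ep$ and each $f\in X$, there is a unique pair $(r,a)\in (X\cap C^2)\times\R$ with
\[
-\ep^2r''+g'(U)r=f+aY,\qquad \ip rY=0 .
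\]
It satisfies $|a|+\sum_{j=0}^2\ep^j\|r^{(j)}\|_\infty\le C\|f\|_\infty$.
\end{lemma}

\Proof The problem is Fredholm of index zero, so it suffices to bound $|a|+\|r\|_\infty$. Suppose that this quantity equals $1$ along a sequence with $\ep\to0$ and $\|f\|_\infty\to0$. Along a subsequence, $a\to a_*$ and $r(\ep y)\to r_*(y)$ locally, where $r_*$ is bounded and
\[
-r_*''+g'(Q)r_*=a_*Q',\qquad \int_\R r_*Q'\,dy=0 .
\]
Testing with $Q'$ gives $a_*=0$. Then $r_*$ is a multiple of $Q'$, so $r_*=0$. For a fixed large $R$, we have $g'(U)\ge1$ on $[R\ep,1-R\ep]$. The maximum principle gives $\|r\|_\infty\to0$, a contradiction. \Qed

Put $u=U+r$ and apply Lemma \ref{lin} with
\[
f=\ep^2U''-g(U)-3Ur^2-r^3+\delta M_c(U+r).
\]
The resulting map is a contraction on a ball of radius $C\delta$ in $X$. Its fixed point is continuous in $c$, and satisfies
\begin{equation}\label{red}
\ep^2u''-g(u)+\delta M_cu+aY=0,\qquad \sum_{j=0}^2\ep^j\|(u-U)^{(j)}\|_\infty\le C\delta .
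\end{equation}

\subsection{Determination of the speed}

Multiply the equation in \eqref{red} by $u'$ and integrate over $I$. The first two terms drop out, and $\ip Y{u'}=\int_\R Q'^2dy+o(1)>0$. Hence $a=0$ if and only if $B(c):=\ip{M_cu}{u'}$ vanishes. By \eqref{muv},
\begin{equation}\label{B}
B(c)=c\|u\|^2-\ip u{v'}=c\sum_{k\in\pi+2\pi\Z}|\hat u_k|^2\Bigl(1-\frac{\rho k^2}{k^2+c^2}\Bigr),
\end{equation}
where $\hat u_k=\int_Iue^{-ikx}dx$. As $\delta\to0$, $u$ tends in $L^2(I)$ to $\sgn x$, for which $|\hat u_k|^2=4/k^2$. Therefore $B(c)\to c-2\rho\tanh(c/2)$ uniformly on $[\xi,3\xi]$. This limit vanishes only at $c=2\xi$, and changes sign there. The intermediate value theorem gives the following result.

\begin{theo}\label{exist}
For $\rho>1$ and small $\delta$, there are $c=2\xi+o(1)$ and a smooth solution $u\in X$ of \eqref{prof} which satisfies the estimate in \eqref{red}.
\end{theo}

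\subsection{The translation mode of one layer}

For this solution, put
\[
\cL=-\ep^2\frac{d^2}{dx^2}+g'(u),\qquad P=\tfrac12\chi u'\quad\text{on }I .
\]
We write $\ip{\cL r}r$ for the form $\int_I(\ep^2|r'|^2+g'(u)|r|^2)dx$ on $H^1(I)$. Part (iii) below is a version of a standard estimate \cite{Ch}.

\begin{lemma}\label{P}
{\rm(i)} $\|P-(2\ep)^{-1}Q'(\cdot/\ep)\|_{L^1(I)}=o(1)$ and $\|P\|^2\le C/\ep$.

{\rm(ii)} $\|\cL P\|_\infty\le C\delta$ and $\ip{\cL P}P=\delta(\xi^2+o(1))$.

{\rm(iii)} If $r\in H^1(I)$ and $\ip rP=0$, then $\ip{\cL r}r\ge\kappa(\|r\|^2+\ep^2\|r'\|^2)$.
\end{lemma}

\Proof Let $M=M_cu$. Then $\cL u'=\delta M'$, and $M'=(\rho-1)cu-cv$ is bounded. Since $|u'|\le C/\ep$, the maximum principle on $[R\ep,1-R\ep]$ gives
\begin{equation}\label{du}
|u'(x)|\le C(\delta+\ep^{-1}e^{-|x|/\ep})\qquad(x\in I).
\end{equation}
Also, $\ep u'=Q'(x/\ep)+O(\delta)$ on $I$ by \eqref{red}. These two estimates prove (i).

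On the support of $\chi'$, both $\ep u'$ and $\ep^2u''$ are $O(\delta)$. Hence
\begin{align*}
2\cL P&=\delta\chi M'-2\ep^2\chi'u''-\ep^2\chi''u'=O(\delta),\\
4\ip{\cL P}P&=\delta\int_I\chi^2M'u'\,dx+\ep^2\int_I\chi'^2u'^2dx=\delta\ip{M'}{u'}+O(\delta^2),
\end{align*}
where we used \eqref{H} and \eqref{du}. Since $B(c)=0$, we have $\ip{M'}{u'}=c\ip u{v'}=c^2\|u\|^2\to4\xi^2$. This proves (ii).

If (iii) fails, rescaling by $y=x/\ep$ gives functions $r$ on $I/\ep$, of $H^1$ norm one, with
\[
\int(|r'|^2+2|r|^2)\,dy-\int(2-g'(Q))|r|^2dy\le o(1).
\]
The second integral converges along a weakly convergent subsequence. The weak limit is orthogonal to $Q'$ by (i), and it makes the form of $-d^2/dy^2+g'(Q)$ nonpositive. This form is nonnegative and vanishes only on multiples of $Q'$, so the limit is zero. Then the first integral tends to zero, a contradiction. \Qed

\section{Stability analysis of the wave trains}\label{S3}

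In the moving frame, the linearized eigenvalue problem of \eqref{sys} is
\begin{equation}\label{evp}
(\lambda-c\partial_x)p=m'',\qquad(\lambda-c\partial_x)(q-\rho p)=q'',\qquad\delta(m+q)=\cL p .
\end{equation}
Its coefficients have period $1$, which is half the wavelength. We therefore impose
\[
(p,q)(x+1)=e^{i\theta}(p,q)(x).
\]
For each $\theta$ the spectrum is discrete. The spectrum on the line is the union over all $\theta$, and that on a circle of $N$ wavelengths is the union over $\theta\in(\pi/N)\Z$. By complex conjugation it suffices to take $0\le\theta\le\pi$. For $\theta=0$ we require $p$ and $q$ to have mean zero, which is automatic if $\lambda\ne0$. The translation mode $(u',v')$ belongs to $(\lambda,\theta)=(0,\pi)$.

For $k\in\theta+2\pi\Z$, $k\ne0$, put
\[
\Lambda_k=\frac{\lambda-ick}{k^2},\qquad S(\Lambda)=\Lambda-\frac{\rho\Lambda}{1+\Lambda}.
\]
We work mainly in the region
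\[
\Omega=\{(\lambda,\theta):\ 0\le\theta\le\pi,\ \re\lambda\ge-\theta^2/2\},
\]
where $\re\Lambda_k\ge-1/2$. The first two equations of \eqref{evp} give $\hat m_k=-\Lambda_k\hat p_k$ and $(1+\Lambda_k)\hat q_k=\rho\Lambda_k\hat p_k$. For $\theta\neq0$, \eqref{evp} is thus equivalent to
\begin{equation}\label{T}
(\cL+\delta\cS)p=0,
\end{equation}
where $\cS$ is the Fourier multiplier with symbol $S(\Lambda_k)$. For $\theta=0$, a free constant is added to the left side.

The function $\Lambda/(1+\Lambda)$ is bounded and Lipschitz on $\re\Lambda\ge-1/2$. Comparing its values at $\Lambda_k$ and $-ic/k$ when $|k|\ge\pi$, we obtain, uniformly on $\Omega$,
\begin{equation}\label{symb}
S(\Lambda_k)=\frac\lambda{k^2}+(\rho-1)c\,\frac{ik}{1+k^2}+O\Bigl(\frac1{k^2}+\min\Bigl\{1,\frac{|\lambda|}{k^2}\Bigr\}\Bigr).
\end{equation}
The multiplier $ik/(1+k^2)$ is convolution with $-\frac12e^{-|x|}\sgn x$ on the line. It is therefore bounded from $L^1(I)$ to $L^\infty(I)$, uniformly in $\theta$.

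The limiting characteristic function will be
\begin{equation}\label{E}
E(\lambda,\theta)=\xi^2+\sum_{k\in\theta+2\pi\Z}S\Bigl(\frac{\lambda-2i\xi k}{k^2}\Bigr),
\end{equation}
where such series are summed symmetrically. The following facts about $E$ are proved in the appendix.

\begin{lemma}\label{key}
Let $\rho>1$.

{\rm(i)} If $\theta_j\downarrow0$, $\lambda_j$ is bounded and $\liminf\theta_j^{-2}\re\lambda_j\ge0$, then $E(\lambda_j,\theta_j)$ does not tend to zero.

{\rm(ii)} The only zero of $E(\cdot,\pi)$ in $\re\lambda\ge0$ is $\lambda=0$. It is simple, and it continues as
\[
\lambda_0(\theta)=2i\xi(\pi-\theta)-(\pi-\theta)^2+O(|\pi-\theta|^3).
\]

{\rm(iii)} There is $\rho_0>1$ such that, if $1<\rho<\rho_0$ or $\rho\ge9$, then $E(\lambda,\theta)\ne0$ for $\re\lambda\ge0$ and $0<\theta<\pi$.
\end{lemma}

We distinguish three cases: (I) $\lambda$ is large; (II) $\lambda$ is bounded; (III) $(\lambda,\theta)$ is close to $(0,\pi)$. In each case we decompose
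\[
p=aP+r\quad\text{on }I,\qquad a\in\mathbb C,\qquad\ip rP=0 .
\]

\subsection{Case (I): large $\lambda$}

\begin{lemma}\label{large}
There is $R>0$ such that, for small $\delta$, \eqref{evp} has no eigenvalue with $(\lambda,\theta)\in\Omega$ and $|\lambda|\ge R$.
\end{lemma}

\Proof Put $\|p\|_*^2=\sum_{k\ne0}|\hat p_k|^2/k^2$ and $n=\min\{|\lambda|^{1/2},1/\ep\}$. Lemma \ref{P} gives
\[
\mathcal Q:=\delta^{-1}\ip{\cL p}p+|a|^2\ge\frac\kappa{2\delta}\|r\|^2,\qquad
\sum_{k\ne0}\min\Bigl\{1,\frac{|\lambda|}{k^2}\Bigr\}|\hat P_k|^2\le Cn .
\]
For the second bound we used $|\hat P_k|\le C$ and $\|P\|^2\le C/\ep$. Test \eqref{T} with $p$. By \eqref{symb} and $\|p\|_{L^1}\le C|a|+\|r\|$,
\[
\bigl|\mathcal Q+\lambda\|p\|_*^2\bigr|\le C\bigl(\|p\|_*^2+\|r\|^2+n|a|^2\bigr).
\]
For large $R$ we have $|\arg\lambda|\le2\pi/3$, so the left side is at least $\frac12(\mathcal Q+|\lambda|\|p\|_*^2)$. Taking $R$ large and $\delta$ small, we obtain
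\begin{equation}\label{en}
\delta^{-1}\|r\|^2+|\lambda|\,\|p\|_*^2\le Cn|a|^2 .
\end{equation}
For $\ep\le h\le1$, Lemma \ref{P}(i) gives $\ip P{\chi(\cdot/h)}\ge\kappa$. Testing $aP=p-r$ with $\chi(\cdot/h)$ and using \eqref{en}, we find
\[
|a|^2\le C\bigl(h^{-1}\|p\|_*^2+h\|r\|^2\bigr)\le C\Bigl(\frac n{h|\lambda|}+\delta hn\Bigr)|a|^2 .
\]
Choose $h=\min\{1,\delta^{-1/2}n^{-1}\}\ge\ep$. The last bracket is then at most $R^{-1/2}+2\delta^{1/2}$. Thus $a=0$. By \eqref{en}, $p=0$, and hence $q=0$. \Qed

\subsection{Case (II): bounded $\lambda$}

The mode $k=\theta$ is singular as $\theta\to0$, so we separate it from the others. Let $\cS^\flat$ and $\sum^\flat$ denote the multiplier and the sum with this mode omitted.

For bounded $\lambda$, \eqref{symb} shows that $\cS^\flat$ has a uniformly bounded kernel $K(x-y)$ on $I\times I$, of the form
\[
K(x)=-\tfrac12(\rho-1)c\,\sgn x+K_0(x),\qquad K_0(0)={\sum}^\flat S(\Lambda_k).
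\]
The functions $K_0$ are equicontinuous near $0$. Since $P$ is real, the odd term does not contribute to $\ip{\cS^\flat P}P$. Lemma \ref{P}(i) therefore gives
\begin{equation}\label{SP}
\|\cS^\flat p\|_\infty\le C\|p\|_{L^1},\qquad \ip{\cS^\flat P}P={\sum}^\flat S(\Lambda_k)+o(1).
\end{equation}

\begin{lemma}\label{bdd}
Let $\delta$ be small, and let $\lambda$ be an eigenvalue with $(\lambda,\theta)\in\Omega$ and $|\lambda|\le R$. Then $\theta\ne0$ and
\[
E\bigl(\lambda-i(c-2\xi)\theta,\ \theta\bigr)=o(1),
\]
uniformly in $(\lambda,\theta)$.
\end{lemma}

\Proof We have
\[
(\cL+\delta\cS^\flat)p+\delta\sigma e^{i\theta x}=0 .
\]
Here $\sigma=S(\Lambda_\theta)\hat p_\theta$ if $\theta>0$. If $\theta=0$, then $\sigma$ is a constant and $\hat p_0=0$. Testing with $r$, and using Lemma \ref{P} and \eqref{SP}, gives $\|r\|\le C\delta(|a|+|\sigma|)$. Testing with $P$ and dividing by $\delta$ then gives the first of the relations
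\[
a\Bigl(\xi^2+{\sum}^\flat S(\Lambda_k)\Bigr)+\sigma=o(1)(|a|+|\sigma|),\qquad
\hat p_\theta=a+o(1)(|a|+|\sigma|).
\]
The second follows from $\hat P_\theta=1+o(1)$. The sum is bounded, so $|\sigma|\le C|a|$, and $a\ne0$ for a nontrivial solution. Consequently $\hat p_\theta=(1+o(1))a\ne0$, which excludes $\theta=0$. Dividing the first relation by $\hat p_\theta$, we obtain
\[
\xi^2+S(\Lambda_\theta)+{\sum}^\flat S(\Lambda_k)=o(1).
\]
Finally, replace $(\lambda,c)$ by $(\lambda-i(c-2\xi)\theta,2\xi)$. This leaves $\Lambda_\theta$ unchanged, and changes $\sum^\flat S(\Lambda_k)$ by $O(|c-2\xi|)$. \Qed

\subsection{Case (III): the translation curve}\label{S33}

\begin{lemma}\label{trans}
There are $r_0,r_1>0$ such that, for small $\delta$ and real $\theta$ with $|\theta-\pi|\le r_1$, \eqref{evp} has exactly one eigenvalue $\lambda_\delta(\theta)$ in $|\lambda|\le r_0$. It satisfies
\[
\re\lambda_\delta(\theta)\le-\tfrac12(\theta-\pi)^2 .
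\]
The eigenvalue $\lambda_\delta(\pi)=0$ is algebraically simple.
\end{lemma}

\Proof Choose a smooth real function $h$ with $h(x+1)=h(x)+1$ and $h=0$ on the support of $\chi$. Conjugation by $e^{i\theta h}$ turns $\cL+\delta\cS$ into an operator $\mathcal T(\lambda,\theta)$ on $1$-periodic functions. It depends analytically on $(\lambda,\theta)$ in a fixed complex neighborhood of $(0,\pi)$.

The conjugation does not affect $P$ or $\cL P$, and it changes $\ip{\cL r}r$ by $O(\ep)(\|r\|^2+\ep^2\|r'\|^2)$. No mode is singular in this neighborhood, so \eqref{SP} holds there with the mode $k=\theta$ included.

By Lemma \ref{P} and the Lax--Milgram theorem, there is a unique $r(\lambda,\theta)\perp P$ such that $\mathcal T(P+r)$ is a multiple of $P$. It is analytic, and $\|r\|\le C\delta$. The eigenvalues are exactly the zeros of the analytic function
\[
E_\delta(\lambda,\theta):=\delta^{-1}\ip{\mathcal T(P+r)}P=E(\lambda,\theta)+o(1),
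\]
and each has a one-dimensional eigenspace.

By Lemma \ref{key}(ii) and Rouch\'e's theorem, $E_\delta(\cdot,\theta)$ has a single zero $\lambda_\delta(\theta)$ in $|\lambda|\le r_0$. This zero is simple and analytic in $\theta$, and it converges to $\lambda_0(\theta)$ on a fixed complex disc. Its derivatives converge by Cauchy's estimate. Hence, for small $r_1$, we have $\re\lambda_\delta''\le-1$ on $[\pi-r_1,\pi+r_1]$. Translation invariance gives $\lambda_\delta(\pi)=0$, and complex conjugation shows that $\re\lambda_\delta$ is even about $\pi$. The inequality follows.

A Jordan chain at $(0,\pi)$ would give $p_0\ne0$ and $p_1$ with $\mathcal T(\lambda,\pi)(p_0+\lambda p_1)=O(\lambda^2)$. Let $a(\lambda)$ be the $P$-component of $p_0+\lambda p_1$. The same reduction gives $a(0)\ne0$ and $a(\lambda)E_\delta(\lambda,\pi)=O(\lambda^2)$. This contradicts the simplicity of the zero. \Qed

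\subsection{Distribution of eigenvalues}

\begin{theo}\label{spec}
For $\rho>1$ there are $\kappa,\theta_0>0$ such that the following hold for small $\delta$.

{\rm(i)} For $\theta\in\{0,\pi\}$, all eigenvalues of \eqref{evp} have negative real part, except for the algebraically simple eigenvalue $0$ at $\theta=\pi$.

{\rm(ii)} For $\theta\in(0,\theta_0]\cup[\pi-\theta_0,\pi)$, all eigenvalues satisfy
\begin{equation}\label{diff}
\re\lambda\le-\kappa\,\theta^2(\pi-\theta)^2 .
\end{equation}

{\rm(iii)} If $1<\rho<\rho_0$ or $\rho\ge9$, then \eqref{diff} holds for all $\theta\in(0,\pi)$.
\end{theo}

\Proof Lemmas \ref{large} and \ref{bdd} prove (i) for $\theta=0$. Together with Lemma \ref{key}(ii), they show that any eigenvalue with $\theta=\pi$ and $\re\lambda\ge0$ lies in $|\lambda|\le r_0$. Lemma \ref{trans} then completes (i).

If (ii) or (iii) fails, there are $\delta_j\to0$, $\theta_j\in(0,\pi)$ and eigenvalues $\lambda_j$ with
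\[
\re\lambda_j>-\theta_j^2(\pi-\theta_j)^2/j .
\]
By Lemma \ref{large} we may assume $(\lambda_j,\theta_j)\to(\lambda_*,\theta_*)$. In case (ii) we may also assume $\theta_*\in\{0,\pi\}$. Lemmas \ref{bdd} and \ref{key}(i) exclude $\theta_*=0$. Thus $E(\lambda_*,\theta_*)=0$ with $\re\lambda_*\ge0$. Lemma \ref{key}(ii) and (iii) force $(\lambda_*,\theta_*)=(0,\pi)$, which contradicts Lemma \ref{trans}. The same argument applies if $\rho$ varies along the sequence in a compact part of the stated range. \Qed

\noindent{\bf Proof of Theorem \ref{main}}. Existence follows from Theorem \ref{exist}, with $\hat c=2cD/L$. The spectral statement on the line follows from Theorem \ref{spec}.

For nonlinear stability we use \cite[Theorem 2.1]{PSZ}, in the following semilinear form. Suppose that the linearization at an equilibrium has maximal $L^2$-regularity, and that the nonlinearity is $C^1$ on the corresponding trace space. Suppose also that the equilibrium lies on a $C^1$ manifold of equilibria tangent to the kernel, that $0$ is semisimple, and that the remaining spectrum lies in $\re\lambda<0$. Then the equilibrium is stable in the trace space, and nearby solutions converge exponentially to points of this manifold.

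Write \eqref{nrch} in the moving frame, on the mean-zero subspace of $L^2\times L^2$ over $\R/NL\Z$. The triangular operator
\[
(\phi,\psi)\mapsto(-\phi_{xxxx}-\alpha\psi_{xx},\ D\psi_{xx}),
\]
with domain $H^4\times H^2$, generates an analytic semigroup. It has compact resolvent, and the other terms of the linearization are relatively compact. In a Hilbert space, this gives maximal $L^2$-regularity. The trace space is $H^2\times H^1$, and $(\phi^3)_{xx}$ is smooth from this space to $L^2$. The translates of the wave form a curve of equilibria. The spectral hypotheses follow from Theorem \ref{spec}(i) if $N=1$, and from Theorem \ref{spec}(i) and (iii) for general $N$. \Qed

\subsection{Transverse perturbations}

The restriction to one dimension cannot be removed. Undulations of planar fronts were observed in \cite{BM} and studied formally in \cite{GMS}. The reduction above gives a rigorous instability result.

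\begin{prop}
Let $\rho>1$, and let $D$ be small and $DL$ large. Then the wave of Theorem \ref{main} is spectrally unstable as a planar solution of \eqref{nrch} with $\partial_x^2$ replaced by the Laplacian of $\R^2$.
\end{prop}

\Proof Take $\theta=\pi$ and a fixed transverse wave number $\ell$ in \eqref{sys}. Then $\Lambda_k$ becomes $(\lambda-ick)/(k^2+\ell^2)$, and $\cL$ becomes $\cL+\ep^2\ell^2$. Since $\|P\|^2\le C/\ep$, the new term changes $E_\delta$ by $O(\ep/\delta)$, and $\ep/\delta=2\beta/(DL)$. As $\delta\to0$ and $\ep/\delta\to0$, the function $E_\delta$ of Section \ref{S33} therefore converges, locally uniformly in $\re\lambda>0$, to
\[
E^\ell(\lambda)=\xi^2+\sum_{k\in\pi+2\pi\Z}S\Bigl(\frac{\lambda-2i\xi k}{k^2+\ell^2}\Bigr).
\]
This function is real for $\lambda>0$, and $|\re S(\Lambda)-S(\re\Lambda)|\le\rho(\im\Lambda)^2$ for $\re\Lambda\ge0$. Passing to a Riemann integral, we obtain for $\nu>0$
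\[
\lim_{\ell\to\infty}\ell^{-1}E^\ell(\nu\ell^2)=\frac\nu2\Bigl(1-\frac\rho{\sqrt{1+\nu}}\Bigr).
\]
The limit changes sign at $\nu=\rho^2-1$. Hence $E^\ell$ has a positive zero for a fixed large $\ell$, and Hurwitz's theorem gives an unstable eigenvalue. \Qed

\appendix
\section{Proof of Lemma \ref{key}}

In this appendix $c=2\xi$. Put
\[
\eta=\frac\xi{\sinh\xi}\in(0,1),\qquad A=\rho-\eta^2>0,\qquad \gamma=1-\cos\theta,\qquad s=\sqrt{\xi^2+\lambda},\qquad z_\pm=s\pm\xi .
\]
Note that $\eta^2=\rho^2-\xi^2$.

\subsection{Explicit formulas}

We have $E=\tau+\xi^2-\rho G$, where
\[
\tau=\sum_k\Lambda_k=\frac{\lambda-2i\xi\sin\theta}{2\gamma},\qquad G=\sum_k\frac{\Lambda_k}{1+\Lambda_k}.
\]
The partial fraction decomposition
\[
\frac{\Lambda_k}{1+\Lambda_k}=\frac1{2s}\Bigl(\frac{z_-^2}{z_--ik}+\frac{z_+^2}{z_++ik}\Bigr)
\]
gives
\begin{equation}\label{G}
G=\frac1{4s}\Bigl(z_-^2\coth\frac{z_--i\theta}2+z_+^2\coth\frac{z_++i\theta}2\Bigr).
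\end{equation}
Define the entire functions of $\lambda$
\[
F=\frac\rho2(s^2+\xi^2)\frac{\sinh s}s-\xi^2\cosh s,\qquad
J=\eta\cosh s-\rho-\frac\lambda2,\qquad H=\eta F-\frac{\eta^2\lambda}2 .
\]
Their Taylor coefficients are real, and differentiation at $s=\xi$ gives
\begin{equation}\label{tay}
J=\frac{\rho-1}{8\xi^2}\lambda^2+O(\lambda^3),\qquad H=\frac A{8\xi^2}\lambda^2+O(\lambda^3).
\end{equation}
Formula \eqref{G} can be rewritten as
\[
\rho G-\xi^2=\frac{F-i\xi\eta\sin\theta}{\cosh s-\cosh(\xi+i\theta)}=\frac{H+\eta^2\gamma\tau}{J+\gamma(\rho+\tau)} .
\]
Therefore
\begin{equation}\label{E2}
E=\frac{\gamma\tau(A+\tau)+J\tau-H}{J+\gamma(\rho+\tau)} .
\end{equation}

\subsection{Proof of (i) and (ii)}

Suppose that $E(\lambda_j,\theta_j)\to0$ in (i). The sum over $k\ne\theta_j$ is bounded, so $S(\Lambda_{\theta_j})$ and $\Lambda_{\theta_j}$ are bounded. Hence $\lambda_j\to0$, and
\[
\xi^2+{\sum}^\flat S(\Lambda_k)\to\xi^2-\rho\sum_{n\ne0}\frac{\xi^2}{\xi^2+\pi^2n^2}=\xi^2-\rho(\rho-1)=A .
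\]
A limit point $\Lambda$ of $\Lambda_{\theta_j}$ satisfies $\re\Lambda\ge0$ and $S(\Lambda)+A=0$, that is,
\[
\Lambda^2+(1-\eta^2)\Lambda+A=0 .
\]
This is impossible, because the coefficients are positive. This proves (i).

For $\theta=\pi$, we pair $k$ with $-k$ and use $\rho\sum_{k>0}2/(k^2+c^2)=1/4$. We obtain
\[
\frac{E(\lambda,\pi)}{\lambda+2c^2}=2\rho\sum_{k>0}\frac{f_k(\lambda)}{k^2+c^2},\qquad
f_k(\lambda)=\frac{\lambda(\lambda^2+k^2\lambda+2c^2k^2)}{(\lambda+2c^2)\{(\lambda+k^2)^2+c^2k^2\}} .
\]
For real $\omega$, $\re f_k(i\omega)$ is a positive multiple of
\[
\omega^2\bigl(\omega^4-5c^2k^2\omega^2+8c^4k^4+k^4\omega^2\bigr),
\]
which is positive for $\omega\ne0$. Each $f_k$ is bounded and analytic in $\re\lambda\ge0$. By the minimum principle, $\re f_k>0$ there except at $\lambda=0$. Thus $E(\cdot,\pi)$ has no other zero in this half-plane.

By \eqref{tay} and \eqref{E2}, $E(0,\pi)=0$ and $E_\lambda(0,\pi)=A/(4\rho)\ne0$. On the zero curve, \eqref{E2} gives $2\gamma\tau=2H/A+O(|\pi-\theta|^3)$. Hence
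\[
\lambda=2i\xi\sin\theta+\frac{\lambda^2}{4\xi^2}+O(|\pi-\theta|^3),
\]
which proves (ii).

\subsection{Reduction of (iii) to the imaginary axis}

The estimate used for \eqref{symb} gives $G=O(1+|\lambda|^{1/2})$ in $\re\lambda\ge0$, uniformly in $\theta\in(0,\pi)$. Since $|\tau|\ge(|\lambda|-2\xi)/4$, the zeros of $E$ in this half-plane are uniformly bounded. By (i), there are none for small $\theta$. By continuity in $\theta$, it suffices to exclude zeros on the imaginary axis.

Suppose that $E(i\omega,\theta)=0$ with $\omega\in\R$ and $0<\theta<\pi$. Write $\tau=iT$ and $w=\omega/(2\xi)$. By \eqref{E2},
\begin{equation}\label{three}
\gamma T^2+T\im J=-\re H,\qquad (\gamma A+\re J)\,T=\im H,\qquad \sin\theta=w-\frac{\gamma T}\xi .
\end{equation}
If $\omega=0$, then $J=H=0$, so $T=0$ and $\sin\theta=0$. Hence $\omega\ne0$.

\subsection{The case of $\rho$ close to $1$}

Suppose that such zeros exist along a sequence $\xi\to0$. With $t_k=(\omega-2\xi k)/k^2$, the equation $\re E=0$ reads
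\[
\sum_k\frac{t_k^2}{1+t_k^2}=\frac{\xi^2}\rho .
\]
The term $k=\theta-2\pi$ shows that $\omega=O(\xi)$. The functions $J/\lambda^2$ and $H/\lambda^2$ are analytic in $(\lambda,\xi)$ near the origin. At $\xi=0$ we have $J=\lambda^2/24+\cdots$ and $H=\lambda^2/12+\lambda^3/240+\cdots$. Thus
\[
\re J\sim-\frac{\omega^2}{24},\quad \im J=O(\omega^3),\quad \re H\sim-\frac{\omega^2}{12},\quad\im H\sim-\frac{\omega^3}{240},\quad A\sim\frac{2\xi^2}3 .
\]
The first equation of \eqref{three} shows that $T\ne0$, and that $y=\omega/T$ satisfies
\[
\gamma=y^2\bigl(\tfrac1{12}+o(1)\bigr)+O(\omega^2y).
\]
Since $\gamma\le2$, we may assume $y\to y_*$ with $y_*^2\le24$. The three equations in \eqref{three} now give
\[
\gamma\to\frac{y_*^2}{12},\qquad\frac\gamma{w^2}\to\frac14\Bigl(1-\frac{y_*}{10}\Bigr),\qquad\frac{\sin\theta}w=1-\frac{2\gamma}y\to1-\frac{y_*}6 .
\]
Divide the identity $\sin^2\theta=\gamma(2-\gamma)$ by $w^2$ and pass to the limit. The result is
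\[
0=720-408y_*+70y_*^2-3y_*^3=3(y_*-4)^2(15-y_*)+y_*^2 .
\]
This is impossible for $y_*^2\le24$. Hence (iii) holds for $1<\rho<\rho_0$, with some $\rho_0>1$.

\subsection{The case $\rho\ge9$}

Since $\rho<\xi+1$, we have $\xi\ge8$. Consequently
\[
\eta\le0.0054,\qquad 5\sqrt\xi\,\eta\le0.08,\qquad \xi\le\rho\le(1+10^{-6})\xi,\qquad \xi-\eta^2\le A\le\xi .
\]
Write $s=\xi+\sigma+ib$. Then $\sigma>0$ and
\[
b^2=\sigma(2\xi+\sigma),\qquad\omega=2(\xi+\sigma)b,\qquad z_-^2=2\sigma(-\xi+ib),\qquad|z_+|^2=2(\xi+\sigma)(2\xi+\sigma).
\]
By \eqref{G}, the equation $E=0$ becomes $iT=Z_1+Z_2$, where
\[
Z_1=-\frac{\rho\sigma W}{1-e^{i\theta-z_-}},\qquad W=\frac{\xi-ib}s,\qquad
Z_2=\xi(\rho-\xi)+\frac{\rho z_+^2}{2s\,(e^{z_++i\theta}-1)} .
\]
Here $|W|\le1$. Since $t/(e^t-1)$ is decreasing and equals $\rho-\xi$ at $t=2\xi$, we have
\[
|Z_2|\le(\xi+\rho)(\rho-\xi)=\eta^2 .
\]

\medskip\noindent\emph{Step 1: $\sigma<2$.} We have $|\omega|\ge4\sqrt2\,\xi\sigma$. If $\sigma\ge2$, then
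\[
|T|\ge\frac{|\omega|-2\xi}4\ge\Bigl(\sqrt2-\frac14\Bigr)\xi\sigma>1.16\,\xi\sigma>\frac{\rho\sigma}{1-e^{-2}}+\eta^2\ge|Z_1|+|Z_2|,
\]
a contradiction.

\medskip\noindent\emph{Step 2: $|w|\le5\eta$.} For $0<\sigma<2$,
\[
1-\re W=\frac{\sigma(5\xi+3\sigma)}{\xi^2+4\xi\sigma+2\sigma^2}\le\frac{5\sigma}{8+3\sigma}\le\frac56\cdot\frac\sigma{1+2\sigma/3}\le\frac56(1-e^{-\sigma}).
\]
The last inequality follows from the convexity of $\sigma/(1-e^{-\sigma})$ on $[0,2]$. The point $1/(1-e^{i\theta-z_-})$ lies on the circle with center $1/(1-e^{-2\sigma})$ and radius $e^{-\sigma}/(1-e^{-2\sigma})$. Therefore
\[
-\re Z_1\ge\rho\sigma\,\frac{\re W-e^{-\sigma}}{1-e^{-2\sigma}}\ge\frac{\rho\sigma}{12}.
\]
Since $\re Z_1=-\re Z_2$, we obtain $\xi\sigma\le12\eta^2$. Hence $|w|=(1+\sigma/\xi)|b|\le5\eta$. In particular,
\begin{equation}\label{w}
|w|\le0.027,\qquad\sqrt\xi\,|w|\le0.08 .
\end{equation}

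\medskip\noindent\emph{Step 3: conclusion.} On the disc $|\lambda|\le2\xi$ we have $\re s\ge0.866\,\xi$, $|s|\le\xi+1$ and $|z_-|=|\lambda|/|z_+|\le1.08$. Together with
\[
2F=e^s\Bigl(\frac{\rho z_-^2}{2s}+\xi(\rho-\xi)\Bigr)-e^{-s}\Bigl(\frac{\rho z_+^2}{2s}-\xi(\rho-\xi)\Bigr),
\]
these bounds give $|\eta\cosh s|\le3\xi$ and $|\eta F|\le3\xi$ on the disc. By Cauchy's estimate, the Taylor coefficients of $J$ and $H$ in the variable $\lambda/(2\xi)$ are at most $3\xi$ in modulus. At $\lambda=2i\xi w$, \eqref{tay} therefore gives
\begin{gather*}
|\im J|,\ |\im H|\le3.01\,\xi|w|^3,\\
|\re J+\tfrac12(\rho-1)w^2|,\ |\re H+\tfrac12Aw^2|\le3.01\,\xi w^4 .
\end{gather*}
In particular $\re H\ne0$, so $T\ne0$. Put $\gamma=\Gamma w^2/2$ and $T=\sqrt\xi\,y$. The first two equations of \eqref{three}, together with \eqref{w}, yield
\begin{equation}\label{two}
|\Gamma y^2-1|\le0.01+0.5|y|,\qquad A\Gamma\le A-0.95+\frac{0.5}{|y|}.
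\end{equation}
The second inequality gives $\Gamma\le1+0.07/|y|$. The first then gives $y^2+0.57|y|\ge0.99$, so $|y|\ge0.74$. Returning to \eqref{two}, we find
\[
\Gamma\le1-\frac{0.27}\xi,\qquad \Gamma|y|\le2 .
\]
On the other hand, $2\gamma\ge\sin^2\theta$. The third equation of \eqref{three} and \eqref{w} thus imply
\[
\Gamma\ge\Bigl(1-\frac{\Gamma yw}{2\sqrt\xi}\Bigr)^2\ge1-\frac{2|w|}{\sqrt\xi}\ge1-\frac{0.16}\xi .
\]
This contradiction proves (iii) for $\rho\ge9$. \Qed

\begin{thebibliography}{99}

\bibitem{AGJ} J. Alexander, R. Gardner and C. Jones, A topological invariant arising in the stability analysis of travelling waves, J. Reine Angew. Math. 410 (1990), 167--212.

\bibitem{BM} F. Brauns and M. C. Marchetti, Nonreciprocal pattern formation of conserved fields, Phys. Rev. X 14 (2024), 021014.

\bibitem{CGS} J. Carr, M. E. Gurtin and M. Slemrod, Structured phase transitions on a finite interval, Arch. Rational Mech. Anal. 86 (1984), 317--351.

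\bibitem{Ch} X. Chen, Spectrum for the Allen--Cahn, Cahn--Hilliard, and phase-field equations for generic interfaces, Comm. Partial Differential Equations 19 (1994), 1371--1395.

\bibitem{FT} T. Frohoff-H\"ulsmann and U. Thiele, Nonreciprocal Cahn--Hilliard model emerges as a universal amplitude equation, Phys. Rev. Lett. 131 (2023), 107201.

\bibitem{FWT} T. Frohoff-H\"ulsmann, J. Wrembel and U. Thiele, Suppression of coarsening and emergence of oscillatory behavior in a Cahn--Hilliard model with nonvariational coupling, Phys. Rev. E 103 (2021), 042602.

\bibitem{Ga} R. A. Gardner, On the structure of the spectra of periodic travelling waves, J. Math. Pures Appl. 72 (1993), 415--439.

\bibitem{GN} B. Gess and P. Nikolaev, Long-time behaviour and bifurcation analysis of a non-reciprocal two-species aggregation-diffusion system on the torus, arXiv:2611.04655.

\bibitem{GMS} D. Gomez, Y. Mori and S. Strikwerda, Sharp interface dynamics in a minimal non-reciprocal Cahn--Hilliard system, preprint (2025).

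\bibitem{IK} H. Ikeda and M. Kuwamura, Stability of single transition layer in mass-conserving reaction-diffusion systems with bistable nonlinearity, arXiv:2410.06404.

\bibitem{NF} Y. Nishiura and H. Fujii, Stability of singularly perturbed solutions to systems of reaction-diffusion equations, SIAM J. Math. Anal. 18 (1987), 1726--1770.

\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, J. Differential Equations 246 (2009), 3902--3931.

\bibitem{SAG} S. Saha, J. Agudo-Canalejo and R. Golestanian, Scalar active mixtures: the nonreciprocal Cahn--Hilliard model, Phys. Rev. X 10 (2020), 041009.

\bibitem{SG} S. Saha and R. Golestanian, Effervescent waves in a binary mixture with non-reciprocal couplings, arXiv:2208.14985.

\bibitem{Se} T. \c{S}eng\"ul, Mean densities and wave selection at the conserved-Hopf onset of the nonreciprocal Cahn--Hilliard model, arXiv:2612.35708.

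\bibitem{YBM} Z. You, A. Baskaran and M. C. Marchetti, Nonreciprocity as a generic route to traveling states, Proc. Natl. Acad. Sci. USA 117 (2020), 19767--19772.

\bibitem{ZF} D. Zhou and E. Frey, Duality between chemical potential dynamics and reaction-diffusion systems, arXiv:2605.15158.

\end{thebibliography}

\end{document}
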